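# RO(S¹)-graded TR of smooth algebras: a de Rham–Witt formula for every virtual representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerhardt computed $\mathrm{TR}^n_\alpha(\mathbb F_p)$ by a recursion. We express the $RO(S^1)$-graded TR-groups of every regular $\mathbb F_p$-algebra, and of every smooth algebra over a perfectoid ring, through limits and colimits of explicit zigzags of de Rham–Witt groups. We solve all extension problems in characteristic $p$ and over the integers of a perfectoid field. For perfect rings we replace the recursion by a closed formula, and for $\mathbb F_p$ we determine exactly which groups occur.

## 1. Introduction

Fix a prime $p$, possibly $2$, and an integer $n\ge1$. Put $\mathbb T=S^1$ and $G_j=C_{p^{j-1}}$. For a commutative ring $A$, an integer $q$ and a virtual complex representation $\alpha$ of $\mathbb T$, set
$$\mathrm{TR}^n_{q+\alpha}(A)=\pi_q\big(\mathrm{THH}(A)^\wedge_p\wedge S^{-\alpha}\big)^{G_n}.$$
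Every element of $RO(\mathbb T)$ has the form $q+\alpha$. For $\mathbb F_p$-algebras the completion changes nothing.

As in [G], let $\alpha'$ be $\alpha^{C_p}$, viewed as a representation of $\mathbb T\cong\mathbb T/C_p$, and let $\alpha^{(s)}$ be the $s$-fold iterate. Put
$$\alpha_j=\alpha^{(n-j)},\qquad e_j=\dim_{\mathbb C}\alpha_j,\qquad e=(e_1,\dots,e_n).$$
Every $e\in\mathbb Z^n$ occurs. We write $e+m=(e_1+m,\dots,e_n+m)$.

### Previous results

* Hesselholt [H1] treated $\alpha=0$ for smooth algebras over perfect fields.
* Hesselholt and Madsen treated $\alpha=-\lambda$, with $\lambda$ an actual representation, for perfect fields [HM1] and regular $\mathbb F_p$-algebras (see [H2]). Sulyma and Riggenbach later studied these degrees by prismatic methods.
* Gerhardt [G] treated all $\alpha$ for $A=\mathbb F_p$ and even $q$, by a recursion.
* Angeltveit and Gerhardt [AG] gave an algorithm that includes odd $q$. They also treated $\mathbb Z$ and $\ell$ with finite coefficients.
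* Sulyma [S] computed the $RO(\mathbb T)$-graded homotopy ring of $\mathrm{TF}=\operatorname{holim}_F\mathrm{TR}^n$ for perfectoid rings, and discussed the finite levels.

Sulyma's is the strongest integral result I know for arbitrary $\alpha$. It concerns the perfectoid ring itself. The main advance here is to allow **arbitrary $\alpha$ and arbitrary relative dimension at once**.

### New results

Throughout, $(k,A)$ is one of the following pairs.

**(a)** $k$ is a perfectoid ring in the sense of [BMS2], and $A$ is a smooth $k$-algebra.

**(b)** $k$ is a perfect field of characteristic $p$, and $A$ is a Cartier smooth $k$-algebra.

*Cartier smooth* means that $L_{A/k}$ is a flat module in degree $0$ and that the inverse Cartier map $\Omega^*_{A/k}\to H^*(\Omega^*_{A/k})$ is bijective. All regular Noetherian $\mathbb F_p$-algebras, all smooth algebras over perfect rings, and all valuation rings of characteristic $p$ are Cartier smooth over $\mathbb F_p$; see [KM].

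Let $\mathcal W^i_j$ be the $p$-adic completion of the relative de Rham–Witt group $W_j\Omega^i_{A/k}$. It is zero if $j=0$ or $i<0$.

The kernel of the projection $A_{\inf}(k)=\varprojlim_FW_j(k)\to k$ is generated by a nonzerodivisor $z=(z_j)$. **In characteristic $p$, take $z=p$.** Since $F^{j-1}z_j=0$, the element $z_j$ kills the kernel of the surjection $R:\mathcal W_j^i\to\mathcal W^i_{j-1}$, by (2) below. We can therefore define a zigzag
$$Z^i(e):\qquad 0=\mathcal W^i_0\overset{f_1}{\longleftrightarrow}\mathcal W^i_1\overset{f_2}{\longleftrightarrow}\cdots\overset{f_n}{\longleftrightarrow}\mathcal W^i_n\longrightarrow0,$$
in which the sign of $e_j$ determines the direction of $f_j$:
$$\begin{aligned}
f_j&:\mathcal W^i_j\to\mathcal W^i_{j-1},& x&\mapsto R(z_j^{e_j}x)&&\text{if }e_j\ge0,\\
f_j&:\mathcal W^i_{j-1}\to\mathcal W^i_j,& Rx&\mapsto z_j^{-e_j}x&&\text{if }e_j<0.
\end{aligned}$$

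**Theorem A.** For all $n,q,\alpha$ there is an exact sequence of $W_n(A)$-modules, natural in the $k$-algebra $A$,
$$0\to\bigoplus_{m\in\mathbb Z}\operatorname{colim}Z^{q+1-2m}(e+m)\to \mathrm{TR}^n_{q+\alpha}(A)\to\bigoplus_{m\in\mathbb Z}\lim Z^{q-2m}(e+m)\to0 .$$
Both sums are finite. In particular, for every perfectoid ring $k$,
$$\mathrm{TR}^n_\alpha(k)\cong\lim Z^0(e),\qquad \mathrm{TR}^n_{\alpha-1}(k)\cong\operatorname{colim}Z^0(e).$$

The case $A=k=\mathbb F_p$, $q=0$ is the iterated pullback in the main theorem of [G].

**Theorem B.** The sequence splits $W_n(k)$-linearly in case (b). It also splits in case (a) when $k$ is the ring of integers of a perfectoid field of characteristic $0$.

In case (b), put $\mu_i=\dim_k\Omega^i_{A/k}$ and $\nu_i=\dim_kd\Omega^i_{A/k}$. Then
$$\mathrm{TR}^n_{q+\alpha}(A)\cong\bigoplus_{i\ge0}\Big(\mathrm{TR}^n_{q-i+\alpha}(k)^{\oplus\mu_i}\oplus\bigoplus_{j=1}^{n-1}\mathrm{TR}^j_{q-i+\alpha}(k)^{\oplus(\nu_i+\nu_{i-1})}\Big).$$

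The groups on the right have a closed form. Let $a=(a_0,\dots,a_n)$ and $b=(b_0,\dots,b_n)$ be integer sequences with $a_j\le b_j$. Write $i\prec j$ if $(a_i,i)<(a_j,j)$ lexicographically. Let $a[i,j]$ be the maximum of $a_l$ for $l$ between $i$ and $j$ inclusive. With $\min\emptyset=\infty$, define
$$\ell_j(a,b)=\min\Big\{\min_{i\prec j}a[i,j],\ \min_{0\le i\le n}\max\big(a[i,j],b_i\big)\Big\}-a_j .$$

**Theorem C.** For $0\le j\le n$ put $h_j=e_1+\dots+e_j$ and $g_j=h_j+j$. Put $\bar g=(g_0,\dots,g_{n-1},h_n)$. For every perfect $\mathbb F_p$-algebra $k$,
$$\mathrm{TR}^n_\alpha(k)\cong\bigoplus_{j=1}^nW_{\ell_j(-g,-h)}(k),\qquad \mathrm{TR}^n_{\alpha-1}(k)\cong\bigoplus_{j=1}^{n-1}W_{\ell_j(h,\bar g)}(k).$$

**Corollary D.** Let $H_n=\mathbb Z/p^n\oplus\mathbb Z/p^{n-2}\oplus\cdots$, with positive exponents only. A group occurs as $\mathrm{TR}^n_\alpha(\mathbb F_p)$ for some $\alpha$ if and only if it embeds in $H_n$. It occurs as some $\mathrm{TR}^n_{\alpha-1}(\mathbb F_p)$ if and only if it embeds in $H_{n-1}$. The largest orders are therefore $p^{\lfloor(n+1)^2/4\rfloor}$ and $p^{\lfloor n^2/4\rfloor}$.

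**Scope.** The account of the literature is from memory. To my knowledge, Theorems A and B are new for general $\alpha$ in positive dimension, as are the nonrecursive formula in Theorem C and Corollary D. The case $A=k$ of Theorem A overlaps with [G], [AG] and [S]. I do not compute products, and I do not claim a splitting over every mixed-characteristic base.

## 2. Conventions and quoted results

**Equivariant spectra** ([HM1], [H1], [NS]). We use genuine $\mathbb T$-spectra, inverting the maps that are equivalences on all $G_j$-fixed points.

Let $\Phi$ denote geometric $C_p$-fixed points, followed by the identification $\mathbb T/C_p\cong\mathbb T$. It is symmetric monoidal, preserves colimits, and satisfies $\Phi S^\beta=S^{\beta'}$. There is a natural fibre sequence
$$M_{hG_{j+1}}\to M^{G_{j+1}}\xrightarrow{\rho}(\Phi M)^{G_j},\tag{1}$$
where $\rho$ sends a map $S^q\to M$ to its image under $\Phi$. A map of genuine $G_n$-spectra is an equivalence if its images under $\Phi^s$, for $0\le s<n$, are underlying equivalences.

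The groups $\pi_*M^{G_j}$ carry natural operators $F,V,d$, where $d$ comes from the action of $\mathbb T/G_j$. They commute with $\rho$ and satisfy
$$FV=p,\qquad dF=pFd,\qquad FdV=d+(p-1)\eta,\qquad dd=\eta d.$$
Products satisfy the Leibniz rule and $V(F(x)y)=xV(y)$.

Write $M^h=F(E\mathbb T_+,M)$ for the Borel completion. If the underlying spectrum of $M$ is bounded below, then $\Phi(M^h)$ is Borel complete, with underlying spectrum $M^{tC_p}$ [NS, Lemma II.4.1]. For such $M$ we also have $\Phi(M^\wedge_p)\simeq(\Phi M)^\wedge_p$. This follows from (1), since homotopy orbits by a finite group preserve $p$-completeness of bounded below spectra.

**THH** ([HM1], [H1], [NS]). There is a natural equivalence of commutative algebras $\mathrm{THH}(A)\simeq\Phi\mathrm{THH}(A)$, under which $\rho$ is the restriction $R$. The spectrum $\mathrm{THH}(A)^{G_j}$ is connective with $\pi_0=W_j(A)$, compatibly with $R,F,V$. Moreover $Fd[a]=[a]^{p-1}d[a]$.

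**Perfectoid rings** ([BMS2, §4 and §6.1]). The $p$-power torsion of $k$ is killed by $p$. Put $T=\mathrm{THH}(k)^\wedge_p$. There are classes $u\in\pi_2T^{h\mathbb T}$ and $v\in\pi_{-2}T^{h\mathbb T}$ such that:

* $\pi_*T=k[u]$, and the Frobenius $\varphi$ induces $T[u^{-1}]\simeq T^{tC_p}$;
* $\varphi(u)\cdot\mathrm{can}(v)=1$ in $\pi_0(T^{tC_p})^{h\mathbb T}$;
* $uv$ is a nonzerodivisor generating the kernel of $\pi_0T^{h\mathbb T}\to k$.

**De Rham–Witt complexes** ([LZ], [BMS1, §10]). The system $W_\bullet\Omega^*_{A/k}$ is the initial $F$-$V$-procomplex. Such an object is an $R$-tower of strictly commutative differential graded $W_j(k)$-algebras, with multiplicative maps $F$ and additive maps $V$ commuting with $R$. It receives $W_j(A)$ compatibly with $R,F,V$, and satisfies
$$FV=p,\quad FdV=d,\quad V(F(x)y)=xV(y),\quad Fd[a]=[a]^{p-1}d[a].$$
These identities imply $Vd=p\,dV$. One has $W_1\Omega^*=\Omega^*$, the map $R$ is onto, and
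$$\ker\big(R:W_j\Omega^i\to W_{j-1}\Omega^i\big)=V^{j-1}\Omega^i+dV^{j-1}\Omega^{i-1}.\tag{2}$$

**Étale maps** (van der Kallen, Borger, Langer–Zink; see [H3, §1], [BMS1, §10]). If $A\to A'$ is étale, so is $W_j(A)\to W_j(A')$. Its base changes along $R$ and $F^{j-1}$ are $W_{j-1}(A)\to W_{j-1}(A')$ and $A\to A'$. Also
$$W_j(A')\otimes_{W_j(A)}W_j\Omega^*_{A/k}\cong W_j\Omega^*_{A'/k}.$$

## 3. The base ring

For a $T$-module $M$, put $M^\sharp=M\otimes_TT^h$, without completing. The natural map $\gamma:M\to M^\sharp$ is an underlying equivalence. Unlike Borel completion, $(-)^\sharp$ commutes with all sums.

Since $\Phi T^h$ is Borel complete, the algebra map $T\simeq\Phi T\to\Phi T^h$ extends to an algebra map $\phi:T^h\to\Phi T^h$. Its underlying map is the Frobenius.

Call a $T$-module $M$ *cyclotomic* if it is given a $T$-linear equivalence $M\simeq\Phi M$. Then $\Phi M^\sharp=M\otimes_T\Phi T^h$, so we obtain $\phi:M^\sharp\to\Phi M^\sharp$ with $\phi\gamma=\Phi(\gamma)$. For every $\beta$, the square
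$$\begin{array}{ccc}
(M\wedge S^{-\beta})^{G_{j+1}}&\xrightarrow{\ R\ }&(M\wedge S^{-\beta'})^{G_j}\\
\downarrow{\scriptstyle\gamma}&&\downarrow{\scriptstyle\phi\gamma}\\
(M^\sharp\wedge S^{-\beta})^{G_{j+1}}&\xrightarrow{\ \rho\ }&(\Phi M^\sharp\wedge S^{-\beta'})^{G_j}
\end{array}\tag{3}$$
is cartesian, because its horizontal fibres agree by (1).

**Lemma 1.** There are classes $\sigma_j$ of degree $2$ with $F\sigma_j=\sigma_{j-1}$ and $\pi_*T^{G_j}=W_j(k)[\sigma_j]$. The map $\phi\gamma$ induces an equivalence of $G_j$-spectra $T[\sigma_j^{-1}]\simeq\Phi T^h$. For a suitable generator $z$, the classes $u,v\in\pi_*(T^h)^{G_j}$ satisfy
$$\phi(u)=\sigma_j,\quad \phi(v)=z_j\sigma_j^{-1},\quad \rho(u)=R(z_j)\sigma_{j-1},\quad\rho(v)=\sigma_{j-1}^{-1},\tag{4}$$
where $j\ge2$ in the last two formulas.

*Proof.* The underlying fibre of $\phi$ has homotopy only in degrees $\le-3$. By Borel completeness, the same holds on $G_j$-fixed points. By (3), the fibre of $\gamma^{G_{j+1}}$ is the fibre of $(\phi\gamma)^{G_j}$. By induction, $\gamma^{G_j}$ and $(\phi\gamma)^{G_j}$ have fibres in degrees $\le-3$. They are therefore isomorphisms on $\pi_q$ for $q\ge-1$.

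Set $\sigma_j=\gamma^{-1}(u)$ and $z_j=\gamma^{-1}(uv)$. The ring $\pi_*(\Phi T^h)^{G_j}$ has $\pi_0=W_j(k)$, has $\pi_{-1}=0$, and contains the unit $\phi(u)$. Hence it is $W_j(k)[\sigma_j^{\pm1}]$. Applying this to all subgroups of $G_j$ proves the first two assertions.

By $p$-completeness, $T^{h\mathbb T}\simeq\operatorname{holim}_jT^{hG_j}$. The groups $\pi_1T^{hG_j}$ vanish, so $\pi_0T^{h\mathbb T}=\varprojlim_FW_j(k)$. Thus $z=(z_j)$ generates the required kernel. Finally, (4) follows from $\phi(u)\rho(v)=1$ and $uv=\gamma(z_j)$. ∎

Units lift along $R:W_{j+1}(k)\to W_j(k)$. Indeed, the square of the kernel lies in $(p)$, and $p$ lies in the Jacobson radical.

Changing $z$ therefore multiplies each arrow of $Z^i(e)$ by a unit of $W_n(k)$. Rescaling the vertices one at a time removes these units. So we may use the generator of Lemma 1.

**Lemma 2.** There are classes $\theta_j\in\pi_{-2e_j}(T^h\wedge S^{-\alpha_j})^{G_j}$ such that $\theta_j$ freely generates $T^h\wedge S^{-\alpha_j}$ as a $T^h$-module in $G_j$-spectra, and
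$$\rho(\theta_{j+1})=\sigma_j^{\,e_j-e_{j+1}}\phi(\theta_j)\qquad(1\le j<n).\tag{5}$$

*Proof.* The homotopy fixed point spectral sequence for $(T\wedge S^{-\alpha_j})^{h\mathbb T}$ is concentrated in even degrees. So an underlying generator lifts to a class $\theta_j$. The induced map $\Sigma^{-2e_j}T^h\to T^h\wedge S^{-\alpha_j}$ is an underlying equivalence of Borel complete spectra, hence an equivalence.

Both $\rho(\theta_{j+1})$ and $\phi(\theta_j)$ freely generate $\Phi T^h\wedge S^{-\alpha_j}$. So (5) holds up to a unit of $W_j(k)$. Rescale $\theta_2,\dots,\theta_n$ in turn, using lifts of these units. ∎

## 4. An equivariant Hochschild–Kostant–Rosenberg decomposition

Put
$$Y=\mathrm{THH}(A)\otimes_{\mathrm{THH}(k)}T,\qquad X=Y^\wedge_p=\mathrm{THH}(A)^\wedge_p,\qquad E_j=\pi_*Y^{G_j}.$$
Both $X$ and $Y$ are cyclotomic $T$-algebras. They coincide in characteristic $p$.

### The comparison map

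Since $\pi_*T^{G_j}$ is even, $\eta$ acts as zero on $E_j$, and $d$ is $W_j(k)[\sigma_j]$-linear. The subalgebras generated by $W_j(A)$ and $dW_j(A)$ are stable under $R,F,V$ and satisfy the $F$-$V$-procomplex identities.

For $p=2$ we must also check that $(dx)^2=0$ for $x\in W_j(A)$. This expression is additive in $x$, so it suffices to treat $x=V^s[a]$. We have $(d[a])^2=dFd[a]=2Fdd[a]=0$. For $s\ge1$, using $Vd=2dV$,
$$(dV^s[a])^2=dV^s([a]d[a])=dV^sFd[a]=dV^{s-1}d(V(1)[a])=0.$$
The universal property now gives natural maps
$$W_j\Omega^*_{A/k}[\sigma_j]\longrightarrow E_j.\tag{6}$$

For $j=1$, the map (6) is bijective. Indeed, the underlying spectrum $Y/u$ is $\mathrm{HH}(A/k)$. Its homotopy is $\Omega^*_{A/k}$ by the Hochschild–Kostant–Rosenberg theorem, since $L_{A/k}$ is flat. The map $\Omega^*_{A/k}\to E_1$ splits $E_1\to\pi_*(Y/u)$. So $u$ acts injectively and $E_1=\Omega^*_{A/k}\oplus uE_1$. Connectivity gives the claim.

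### Frames

A *symbol* of degree $|\omega|=i$ is a tuple $\omega=(a_0;a_1,\dots,a_i)$ of elements of $A$. Define
$$d\omega=(1;a_0,\dots,a_i),\qquad[\omega]_j=[a_0]\,d[a_1]\cdots d[a_i]\in W_j\Omega^i_{A/k},$$
$$\omega^{\langle s\rangle}=F^s[\omega]_{s+1}=a_0^{p^s}(a_1\cdots a_i)^{p^s-1}\,da_1\cdots da_i\in\Omega^i_{A/k}.$$

A *frame* is a pair $(I,J)$ of sets of symbols such that, for every $r\ge0$, the family
$$\omega^{\langle r\rangle}\quad(\omega\in I),\qquad \tau^{\langle s\rangle},\ (d\tau)^{\langle s\rangle}\quad(\tau\in J,\ 0\le s<r)\tag{$7_r$}$$
is a $k$-basis of $\Omega^*_{A/k}$. This definition makes sense over any base ring. For a *frame modulo $p$*, we require only bases of $\Omega^*_{A/k}/p$ over $k/p$.

**Lemma 3.**

1. In case (b) there is a frame in which $I$ and $J$ have $\mu_i$ and $\nu_i$ symbols of degree $i$, respectively.
2. A polynomial algebra $k[t_1,\dots,t_c]$ has a frame.
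3. A smooth algebra over the integers of a perfectoid field of characteristic $0$ has a frame modulo $p$.

*Proof.* (1) Choose $I$ so that the $\omega^{\langle0\rangle}$ form a basis of $\Omega^*$. Choose $J$ so that the $\tau^{\langle0\rangle}$ form a basis of $\Omega^*/\ker d$. Then $(7_0)$ is a basis.

For any symbol $\omega$, the form $\omega^{\langle s+1\rangle}$ is closed and represents the inverse Cartier image of $\omega^{\langle s\rangle}$. Suppose $(7_r)$ is a basis. Raising all its superscripts by one gives cocycles representing a basis of $H^*(\Omega^*)$. Adjoin the basis $(d\tau)^{\langle0\rangle}$ of the coboundaries and the forms $\tau^{\langle0\rangle}$. The result is a basis of $\Omega^*$, and it is exactly $(7_{r+1})$.

(2) Apply (1) to $\mathbb F_p[t_1,\dots,t_c]$, choosing symbols whose entries are monomials. Read these symbols over $\mathbb Z_{(p)}$. Give each $t_l$ and $dt_l$ weight one. The forms $(7_r)$ are homogeneous, and each weight space is finite free. By Nakayama's lemma they form a basis over $\mathbb Z_{(p)}$, hence over $k$.

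(3) The ring $k/p$ is local with nil maximal ideal, so it is a filtered union of Artinian local subrings. Thus $A/p$ descends to a smooth algebra $A_0$ over such a subring $k_0$.

By Cartier's theorem [I, Chapter 0], the modules $\Omega^*_{A_0/k_0}$ and $d\Omega^*_{A_0/k_0}$ are $k_0$-flat, and the inverse Cartier map $k_0\otimes_{\mathrm{Frob},k_0}\Omega^*\to H^*(\Omega^*)$ is bijective. A flat module over an Artinian local ring is free, and every generating set contains a basis. So the proof of (1) gives a frame for $A_0/k_0$. Extend scalars to $k/p$ and lift the entries of the symbols to $A$. ∎

A class in $\pi_iY^{G_j}$ is the same as a $\mathbb T$-map $S^i\wedge(\mathbb T/G_j)_+\to Y$. Thus the classes $[\omega]_n$ and $[\tau]_j$ define a $T$-linear map of $G_n$-spectra
$$\Psi_n:\ \bigoplus_{\omega\in I}\Sigma^{|\omega|}T\ \oplus\ \bigoplus_{j=1}^{n-1}\bigoplus_{\tau\in J}\Sigma^{|\tau|}T\wedge(\mathbb T/G_j)_+\longrightarrow Y .$$
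It is $\mathbb T$-equivariant on the summands indexed by $J$.

**Proposition 4.** For a frame, $\Psi_n$ is an equivalence of genuine $G_n$-spectra. For a frame modulo $p$, it is an equivalence after $p$-completion.

*Proof.* The functor $\Phi$ sends $(\mathbb T/G_j)_+$ to $(\mathbb T/G_{j-1})_+$ if $j>1$, and to zero if $j=1$. Also $R[\omega]_j=[\omega]_{j-1}$. Hence $\Phi\Psi_n=\Psi_{n-1}$, and it suffices to check every $\Psi_n$ on underlying spectra.

The map classified by $x\in\pi_iY^{G_j}$ has underlying map
$$S^i\wedge(\mathbb T/G_j)_+\to Y^{G_j}\wedge(\mathbb T/G_j)_+\to Y^{G_j}\to Y.$$
By the definition of $d$, it sends the two cells to $F^{j-1}x$ and $\pm F^{j-1}dx$. So $\Psi_n$ sends a $k[u]$-basis to the family $(7_{n-1})$, up to signs. Since $E_1=\Omega^*_{A/k}[u]$, the first claim follows.

For a frame modulo $p$, we get in each degree a map of flat $k$-modules that is bijective modulo $p$. It remains bijective after tensoring with the $k/p$-module $\{c\in k:pc=0\}$. By flatness, it is then bijective on $p$-torsion. So the map of spectra is an equivalence modulo $p$. ∎

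The next lemma is due to Hesselholt and Madsen; compare [HM2, §3].

**Lemma 5.** Let $M$ be a $\mathbb T$-spectrum and $j\le n$. Let $\iota:M\to M\wedge(\mathbb T/G_j)_+$ be the $G_j$-map given by the identity coset. Then
$$(V^{n-j}\iota,\ dV^{n-j}\iota):\ \pi_qM^{G_j}\oplus\pi_{q-1}M^{G_j}\to\pi_q\big(M\wedge(\mathbb T/G_j)_+\big)^{G_n}$$
is an isomorphism.

*Proof.* The $G_n$-space $\mathbb T/G_j$ has one $0$-cell and one $1$-cell, both of type $G_n/G_j$. The Wirthmüller isomorphism gives a long exact sequence
$$\cdots\to\pi_qM^{G_j}\xrightarrow{V^{n-j}\iota}\pi_q\big(M\wedge(\mathbb T/G_j)_+\big)^{G_n}\xrightarrow{\partial}\pi_{q-1}M^{G_j}\to\cdots.$$
Here $\partial$ is $F^{n-j}$ followed by projection to the top cell of the circle. Now $F^{n-j}dV^{n-j}\iota x$ equals $d\iota x$ plus a multiple of $\eta\iota x$. Its top-cell component is $\pm x$. So $dV^{n-j}\iota$ splits $\partial$ up to sign, in every degree. ∎

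We next deduce the integer-graded case. For smooth algebras over perfect fields it is the theorem of [H1], and I claim no novelty for its statement.

**Proposition 6.** In cases (a) and (b), $\pi_*X^{G_j}=\mathcal W^*_j[\sigma_j]$ for all $j$. The map $R$ is onto on the completed groups $\mathcal W_j^*$, and (2) holds for them.

*Proof.* *Step 1: (6) is bijective if $A$ has a frame.* By Proposition 4 and Lemma 5, every element of $E_n$ is uniquely a finite sum
$$\sum_{\omega\in I}a_\omega[\omega]_n+\sum_{j<n}\sum_{\tau\in J}\Big(V^{n-j}(b_{j\tau}[\tau]_j)+dV^{n-j}(c_{j\tau}[\tau]_j)\Big),$$
with $a_\omega\in W_n(k)[\sigma_n]$ and $b_{j\tau},c_{j\tau}\in W_j(k)[\sigma_j]$. Powers of $\sigma$ can be moved outside $V$ and $d$.

Let $N_n\subset W_n\Omega^*$ consist of the sums of this shape with coefficients of degree zero. Then (6) maps $N_n[\sigma_n]$ bijectively onto $E_n$. It remains to show $N_n=W_n\Omega^*$.

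This holds for $n=1$, and $R(N_n)=N_{n-1}$. By induction and (2), it suffices to show that $N_n$ contains $V^{n-1}\Omega^*$ and $dV^{n-1}\Omega^*$. We use the basis $(7_{n-1})$. For $c\in k$ and $j<n$,
$$\begin{aligned}
V^{n-1}(c\,\omega^{\langle n-1\rangle})&=V^{n-1}(c)[\omega]_n,\\
V^{n-1}(c\,\tau^{\langle j-1\rangle})&=V^{n-j}\big(V^{j-1}(c)[\tau]_j\big),\\
V^{n-1}(c\,(d\tau)^{\langle j-1\rangle})&=p^{n-j}\,dV^{n-j}\big(V^{j-1}(c)[\tau]_j\big).
\end{aligned}$$
Thus $V^{n-1}\Omega^*\subset N_n$. Applying $d$ to the first line gives $V^{n-1}(c)\,d[\omega]_n\in V^{n-1}\Omega^*$. Applying it to the second gives an element of $N_n$, and to the third gives zero.

This settles case (b), and proves (6) bijective for polynomial algebras.

*Step 2: smooth algebras.* We follow [H1]. For $A\to A'$ étale, we claim that
$$W_j(A')\otimes_{W_j(A)}E_j(A)\cong E_j(A').$$
For $j=1$ this follows from $E_1=\Omega^*[u]$. The spectral sequence $H_*(G_j,E_1)\Rightarrow\pi_*Y_{hG_j}$ is one of $W_j(A)$-modules, with action on $E_1$ through $F^{j-1}$. The quoted étale results therefore give base change for $\pi_*Y_{hG_j}$. The claim follows from (1), flatness, induction and the five lemma.

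So both sides of (6) satisfy étale base change. Choose elements $a_l$ generating the unit ideal of $A$, with each $A[1/a_l]$ étale over a polynomial algebra. The $[a_l]$ generate the unit ideal of $W_j(A)$, and $W_j(A[1/a_l])=W_j(A)[1/[a_l]]$. Hence (6) is bijective for $A$.

*Step 3: completion.* For polynomial $A$, Step 1 writes $W_j\Omega^i$ as a sum of groups $W_l(k)$ with $l\le j$. So its $p$-power torsion is killed by $p^j$. This property is local and survives flat base change, so it holds for smooth $A$.

For groups with bounded $p$-power torsion, derived completion is ordinary completion, and agrees with the right exact functor $\operatorname{Ext}(\mathbb Z/p^\infty,-)$. Completing (6) and the exact sequence
$$\Omega^i\oplus\Omega^{i-1}\to W_j\Omega^i\to W_{j-1}\Omega^i\to0$$
proves the proposition. ∎

## 5. Proof of Theorem A

Put $P_j=\pi_*(X^\sharp)^{G_j}$ and $Q_j=\pi_*(\Phi X^\sharp)^{G_j}$. By Lemma 1, $\Phi X^\sharp=X[\sigma_j^{-1}]$ as a $G_j$-spectrum. Hence
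$$Q_j=\mathcal W_j^*[\sigma_j^{\pm1}].$$

We claim that
$$P_j=\bigoplus_{r\ge0}\mathcal W^*_j\,u^r\ \oplus\ \bigoplus_{r>0}\mathcal W^*_{j-1}\,v^r,\tag{8}$$
where $xu^r$ means $\gamma(x)u^r$, and $(Rx)v^r$ means $\gamma(x)v^r$.

First, the latter expression is well defined. Multiplication by $v$ is a $\mathbb T$-map $\Sigma^{-2}X^\sharp\to X^\sharp$, so it commutes with $V$ and $d$. It is zero on underlying homotopy, since $\pi_{-2}T=0$. By (2), it kills $\gamma(\ker R)$.

For $j=1$, (8) is Proposition 6. For $j\ge2$, square (3) identifies the cofibre of $\gamma^{G_j}$ with that of $(\phi\gamma)^{G_{j-1}}$. This gives a long exact sequence
$$\cdots\to\mathcal W_j^*[\sigma_j]\xrightarrow{\gamma}P_j\to\mathcal W^*_{j-1}[\sigma_{j-1}^{\pm1}]\big/\mathcal W^*_{j-1}[\sigma_{j-1}]\to\cdots.$$
By (4), the second map sends $yv^r$ to $y\sigma_{j-1}^{-r}$. It is therefore split surjective, and (8) follows.

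Now iterate (3), as in [NS, §II.4], using that $\gamma$ is an equivalence on $G_1$-fixed points. We obtain a fibre sequence
$$(X\wedge S^{-\alpha})^{G_n}\to\prod_{j=1}^n(X^\sharp\wedge S^{-\alpha_j})^{G_j}\xrightarrow{D}\prod_{j=1}^{n-1}(\Phi X^\sharp\wedge S^{-\alpha_j})^{G_j},\tag{9}$$
where $D(x)_j=\rho(x_{j+1})-\phi(x_j)$. By Lemma 2, the homotopy groups of the factors are $P_j\theta_j$ and $Q_j\phi(\theta_j)$.

Fix $i$ and $m$, and put $\varepsilon_j=\sigma_j^{e_j+m}\phi(\theta_j)$, a class of degree $2m$. Let $x\in\mathcal W^i_j$ and $r=e_j+m$. Formulas (4) and (5) give the following values in degree $i+2m$.

| | element | image under $\rho$ | image under $\phi$ |
|---|---|---|---|
| $r\ge0$ | $x\,u^r\theta_j$ | $R(z_j^rx)\,\varepsilon_{j-1}$ | $x\,\varepsilon_j$ |
| $r<0$ | $(Rx)\,v^{-r}\theta_j$ | $(Rx)\,\varepsilon_{j-1}$ | $z_j^{-r}x\,\varepsilon_j$ |

Consequently $\pi_*D$ is the direct sum, over all $(i,m)$, of maps
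$$D_{i,m}:\bigoplus_{j=1}^n\operatorname{source}(f_j)\to\bigoplus_{j=1}^{n-1}\mathcal W^i_j,$$
where the $f_j$ are the arrows of $Z^i(e+m)$. The map $D_{i,m}$ sends $y\in\operatorname{source}(f_j)$ to the difference of $y$ and $f_j(y)$, taken as left vertex minus right vertex. Any component at vertex $n$ is omitted.

An element of the kernel is a choice of a point on the graph of each $f_j$, with agreement at shared vertices. So the kernel is $\lim Z^i(e+m)$. The cokernel identifies each $y$ with $f_j(y)$ and kills vertex $n$. So it is $\operatorname{colim}Z^i(e+m)$.

The long exact sequence of (9) now gives the stated sequence. It is $W_n(A)$-linear, and it is natural because all choices were made over $k$.

For fixed $q$, the terms with $m\gg0$ vanish because the form degree is negative. For $m\ll0$, all arrows point to the right, so the limit and colimit are the two zero end terms. Thus the sums are finite. ∎

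**Example.** Work in characteristic $p$, and let $\lambda$ be an actual representation.

For $\alpha=-\lambda$, each zigzag has a single source, at some vertex $s$. Its limit is $W_s\Omega^i_A$ and its colimit is zero. This recovers the Hesselholt–Madsen answer.

For $\alpha=+\lambda$, suppose $e_s+m<0\le e_{s+1}+m$, and put $c=\sum_{j>s}(e_j+m)$. The limit and colimit are then the kernel and cokernel of $p^cR^{n-s}:W_n\Omega^i_A\to W_s\Omega^i_A$.

## 6. Proof of Theorem B

In case (b), smash $\Psi_n$ with $S^{-\alpha}$ and apply Lemma 5 to $T\wedge S^{-\alpha}$. With Lemma 3(1), this gives the direct sum formula.

For the splitting, let $M$ be a $T$-module in $G_n$-spectra. Let $K_n(M)$ be the kernel of
$$(\gamma\rho^s)_s:\ \pi_*(M\wedge S^{-\alpha})^{G_n}\to\prod_{s=0}^{n-1}\pi_*\big((\Phi^sM)^\sharp\wedge S^{-\alpha^{(s)}}\big)^{G_{n-s}}.\tag{10}$$
This construction is natural in $M$ and commutes with sums and suspensions. By (9), $K_n(X)$ is the left-hand term in Theorem A. We must show that it is a direct summand.

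For a set $\kappa$, put $T_\kappa=(\bigoplus_\kappa T)^\wedge_p$. By Lemma 3 and Proposition 4, $X$ is a sum of suspensions of modules $T_\kappa$ and $T_\kappa\wedge(\mathbb T/G_j)_+$ with $j<n$. Here we group the symbols by degree. In case (b) no completion is needed, and in the smooth case only finitely many degrees occur. It suffices to treat these two kinds of module.

The module $T_\kappa$ is cyclotomic, and
$$\pi_*T_\kappa^{G_j}=\big(W_j(k)^{\oplus\kappa}\big)^\wedge_p[\sigma_j].$$
As in §5, $\pi_*(\Phi T_\kappa^\sharp)^{G_j}$ is obtained by inverting $\sigma_j$, so it is even. The long exact sequence used for (8) then shows that $\pi_*(T_\kappa^\sharp)^{G_j}$ is even. By Lemma 2, both products in (9), formed for $T_\kappa$, have even homotopy. So at every level $j$, the group $K_j(T_\kappa)$ is exactly the odd-degree part, which is a summand.

Now let $M=T_\kappa\wedge(\mathbb T/G_j)_+$. Then $\Phi^sM=T_\kappa\wedge(\mathbb T/G_{j-s})_+$ for $s<j$, and $\Phi^sM=0$ otherwise. Apply Lemma 5 to the source of (10) and to each nonzero factor of its target. Since $\gamma$ and $\rho$ commute with $V$, $d$ and $\iota$, we get
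$$K_n(M)=V^{n-j}\iota\,K_j(T_\kappa)\ \oplus\ dV^{n-j}\iota\,K_j(T_\kappa).$$
This is again a summand. All the decompositions used are $W_n(k)$-linear. ∎

## 7. Proofs of Theorem C and Corollary D

The following lemma adapts the "elder rule" of persistent homology [ELZ] to lattices.

**Lemma 7.** Let $x_0,\dots,x_n$ be a basis of $\mathbb Q_p^{n+1}$, and let $\Lambda=\bigoplus_jp^{a_j}\mathbb Z_px_j$. Let $\Lambda'\subset\Lambda$ be spanned by
$$p^{b_j}x_j\quad(0\le j\le n),\qquad p^{\max(a_{j-1},a_j)}(x_j-x_{j-1})\quad(1\le j\le n).$$
Then $\Lambda/\Lambda'\cong\bigoplus_{j=0}^n\mathbb Z/p^{\ell_j(a,b)}$.

*Proof.* Form a graph on $\{*,0,\dots,n\}$. Join $j-1$ to $j$ by an edge of weight $\max(a_{j-1},a_j)$, and join $j$ to $*$ by an edge of weight $b_j$. Put $x_*=0$, and declare $*$ earliest in the order $\prec$. Then $\Lambda'$ is spanned by the elements $p^s(x_i-x_{i'})$, for edges $\{i,i'\}$ of weight $s$.

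By the definition of $\ell_j$, the number $\delta_j=a_j+\ell_j(a,b)$ is the least $s$ for which a path with all weights $\le s$ joins $j$ to an earlier vertex. Choose such an earlier vertex $\pi(j)$, and put $y_j=x_j-x_{\pi(j)}$.

The elements $p^{a_j}y_j$ form a basis of $\Lambda$, since the change of basis is integral and unitriangular for $\prec$. Summing along the chosen path shows that $p^{\delta_j}y_j\in\Lambda'$.

Conversely, take an edge $\{i,i'\}$ of weight $s$. Let $C$ be its component in the subgraph of edges of weight $\le s$, and let $o$ be the earliest vertex of $C$. Every $j\in C\setminus\{o\}$ has $\delta_j\le s$, and hence $\pi(j)\in C$. So iterating $\pi$ from either $i$ or $i'$ reaches $o$. It follows that $p^s(x_i-x_{i'})$ lies in the span of the $p^{\delta_j}y_j$.

These elements therefore form a basis of $\Lambda'$, which proves the lemma. ∎

*Proof of Theorem C.* The zigzag for $k$ is obtained from the zigzag for $\mathbb F_p$ by the flat base change $\mathbb Z_p\to W(k)$. So assume $k=\mathbb F_p$.

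Multiplication by $p^{h_j}$ identifies the vertex $\mathbb Z/p^j$ with $p^{h_j}\mathbb Z_p/p^{g_j}\mathbb Z_p$. Each $f_j$ is then induced by an inclusion of lattices. Its source is the endpoint at which both $h$ and $g$ are weakly larger. The last arrow kills vertex $n$. Hence the colimit is $\Lambda/\Lambda'$ for $(a,b)=(h,\bar g)$.

The Pontryagin dual of the limit is the colimit of the dual zigzag. Its vertices are $p^{-g_j}\mathbb Z_p/p^{-h_j}\mathbb Z_p$, and its arrows are again induced by inclusions. The last arrow now starts at zero and imposes no relation. So this colimit is $\Lambda/\Lambda'$ for $(a,b)=(-g,-h)$.

A finite abelian group is isomorphic to its dual, so Theorem A and Lemma 7 give both formulas. The omitted summands vanish because $0\le\ell_j(a,b)\le b_j-a_j$. ∎

*Proof of Corollary D.* A compatible family in $Z^0(e)$ is determined by its values at the sources. No two sources are adjacent, so the limit embeds in $H_n$.

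The colimit is generated by the sinks. No two sinks are adjacent, and vertex $n$ is not a sink. So the colimit is a quotient of $H_{n-1}$, and by duality it embeds in $H_{n-1}$.

Conversely, a subgroup of $H_n$ is isomorphic to $\bigoplus_{j\in\Sigma}\mathbb Z/p^{\lambda_j}$, with $\Sigma\subset\{n,n-2,\dots\}$ and $1\le\lambda_j\le j$. Take $e_j=\lambda_j-1$ for $j\in\Sigma$, and $e_j=-n$ otherwise. All rightward arrows vanish, so a compatible family is zero outside $\Sigma$. At $j\in\Sigma$ its value is an arbitrary element of
$$\ker\big(p^{\lambda_j-1}:\mathbb Z/p^j\to\mathbb Z/p^{j-1}\big)\cong\mathbb Z/p^{\lambda_j}.$$

For a subgroup of $H_{n-1}$, use $\Sigma\subset\{n-1,n-3,\dots\}$. Take $e_j=-\lambda_j$ for $j\in\Sigma$, and $e_j=n$ otherwise. All leftward arrows vanish, so the vertices outside $\Sigma$ die in the colimit. Each $j\in\Sigma$ contributes $\operatorname{coker}f_j=\mathbb Z/p^{\lambda_j}$. ∎
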